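# Closing theory combination properties over many sorts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toledo, Przybocki and Zohar showed that, in one-sorted logic, closing stable infiniteness, shininess and gentleness under intersection and combinability yields exactly ten properties. We solve the same problem for every countable set of shared sorts. The answer is ten for any finite number of sorts, and twelve for infinitely many. If the properties may also be taken with respect to individual sorts, the process terminates only when there is a single sort.

## 1 Introduction

Disjoint theory combination asks when the union of two decidable theories, sharing only sorts and equality, is decidable. The classical sufficient conditions are stable infiniteness [8], shininess [13] and gentleness [6].

Przybocki, Toledo and Zohar [9] studied these conditions through the map $G$, which sends a set of decidable theories to the set of all decidable theories combinable with each of its members. The same authors then proved [15] that the three classical properties generate exactly ten sets under $G$ and intersection. Toledo and Zohar [16] have since found two further families of sharp combination theorems.

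All three papers are one-sorted, and both [9] and [15] leave the many-sorted case open. That is the setting in which SMT solvers work. Sufficient conditions for combination are known there [4,11,12], and a version of gentleness exists for shared unary predicates [5], but we know of no sharpness results.

We ask: **how many properties do the classical three generate when several sorts are shared?** Table 1 gives the answer. Along the way we prove that Nelson–Oppen and shiny combination are sharp for every set of sorts, while gentle combination is sharp exactly when that set is finite.

**Table 1.** Number of generated properties. Entries without a citation are proved here.

| Starting properties | One sort | Finitely many, at least two | Infinitely many |
|---|---|---|---|
| The classical three | 10 [15] | 10 | 12 |
| The three, and smoothness with computable spectra | 12 | 16 | not treated |
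| The three, also with respect to single sorts | 10 [15] | infinite | infinite |

**Outline.** Section 2 sets up many-sorted spectra and test theories. Section 3 counts the properties, using the combination and sharpness theorems of Section 4. Section 5 proves non-termination, and Section 6 concludes. The appendices contain the remaining proofs.

## 2 Preliminaries

### 2.1 Many-sorted logic

Fix a set $\mathcal S$ of **shared sorts**, either $\{1,\dots,k\}$ or $\mathbb N^*=\{1,2,\dots\}$. Signatures are countable and effectively given. They contain $\mathcal S$ and possibly further, private sorts. A theory is any set of sentences, and it is **decidable** if satisfiability of quantifier-free formulas in it is decidable. The letters $\phi,\psi$ always denote quantifier-free formulas.

The combination $\mathcal T_1\sqcup\mathcal T_2$ is the union of the two theories after private sorts and all symbols other than equality are renamed apart. The theories are **combinable** if it is decidable.

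Let $K=(\mathbb N^*\cup\{\infty\})^{\mathcal S}$, ordered coordinatewise, with greatest point $\top$. Each factor is the one-point compactification of $\mathbb N^*$, and $K$ has the compact product topology. The **size** of an interpretation is the point of $K$ that lists the cardinalities of the shared sorts, with $\infty$ for any infinite cardinality. The **spectrum** $\mathrm{Spec}_{\mathcal T}(\phi)$ is the set of sizes of models of $\mathcal T$ satisfying $\phi$.

A point $m$ is **basic** if its coordinates are finite and all but finitely many equal $1$. Write ${\uparrow}m=\{x:x\ge m\}$. For basic $m$, let $\delta_m$ say that $m_\sigma$ fresh variables of sort $\sigma$ are distinct, for each $\sigma$ with $m_\sigma>1$. Then
$$\mathrm{Spec}_{\mathcal T}(\phi\wedge\delta_m)=\mathrm{Spec}_{\mathcal T}(\phi)\cap{\uparrow}m .$$

The clopen subsets of $K$ are those defined by Boolean combinations of the sentences "sort $\sigma$ has at least $n$ elements", and algorithms receive them in this form. By the compactness theorem, spectra are closed.

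Two points $x,y$ lie in the same **$n$-cell** if $\min(x_\sigma,n)=\min(y_\sigma,n)$ for all shared sorts $\sigma\le n$. The $n$-cells form a finite clopen partition of $K$, which gets finer as $n$ grows. The cells form a basis of the topology, and each has a least point, which is basic. Let $N_n$ be the $n$-cell of $\top$. Then $N_1=K$, and each $N_n$ has the form ${\uparrow}m$.

The next lemma is the many-sorted form of Fontaine's lemma [6,9]; see also [12]. We use it without further mention.

**Lemma 1.** $\mathcal T_1$ and $\mathcal T_2$ are combinable if and only if one can decide, given $\phi$ and $\psi$, whether $\mathrm{Spec}_{\mathcal T_1}(\phi)$ meets $\mathrm{Spec}_{\mathcal T_2}(\psi)$.

### 2.2 Theory combination properties

Let $\mathfrak T$ be the set of decidable theories, with symbols drawn from a fixed pool. A theory in $\mathfrak T$ is:

- **stably infinite** ($\mathsf{SI}$) if each nonempty spectrum contains $\top$;
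- **gentle** ($\mathsf{Gen}$) if each spectrum is clopen and can be computed, as a clopen set, from the formula;
- **shiny** ($\mathsf{Shiny}$) if it is gentle and each spectrum is upward closed;
- **located** ($\mathsf{CFS}$) if one can decide whether a given spectrum meets a given clopen set.

With one sort, the clopen sets are the finite subsets of $\mathbb N^*$ and their complements. So our gentleness extends Fontaine's, and locatedness extends having computable finite spectra [14]. The word "located" is borrowed from constructive analysis.

Shininess says that each spectrum can be computed as a finite union of sets ${\uparrow}m$ with $m$ basic. For finite $\mathcal S$ this is the usual notion: smoothness, stable finiteness, and computability of the minimal model sizes. The only nontrivial point is smoothness at uncountable cardinals. It follows from [10, Theorem 3], by which a stably finite and finitely smooth theory over a countable signature is smooth. For infinite $\mathcal S$ we take the condition above as the definition.

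A formula is **bounded** if its spectrum omits $\top$, or equivalently misses some $N_n$. In a decidable theory, such an $n$ can be found by search.

### 2.3 The lattice of properties

For $X\subseteq\mathfrak T$, let $G(X)$ be the set of decidable theories combinable with every member of $X$. As in [9], $G$ reverses inclusions, and $X\subseteq G(Y)$ holds exactly when $Y\subseteq G(X)$.

A set $X$ is **closed** if $X=G(G(X))$, that is, if the combination theorem between $X$ and $G(X)$ is sharp. Every $G(X)$ is closed. The closed sets form a lattice with meet $X\cap Y$ and join $G(G(X)\cap G(Y))$.

The procedure Generate of [15] takes a finite family of subsets of $\mathfrak T$ and repeatedly adds all pairwise intersections and all images under $G$. It stops when nothing new appears.

### 2.4 Test theories

We use the method of test theories [9], in the following general form. Let $(A_i)$ be a family of closed subsets of $K$ with a decidable index set. The theory **realizing** it has nullary predicates $P_i$. Its axioms say that no two of them hold together, and that if $P_i$ holds then the size is outside every cell disjoint from $A_i$.

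**Lemma 2.** In this theory $\mathrm{Spec}(P_i)=A_i$, and every spectrum can be effectively written as a finite union of sets ${\uparrow}m$ and $A_i\cap{\uparrow}m$ with $m$ basic. Consequently:

1. It is decidable if "$A_i$ meets ${\uparrow}m$" is decidable. It is located if "$A_i$ meets $C$" is decidable for cells $C$, in which case we also call the family located.
2. A decidable $\mathcal T$ is combinable with it if and only if "$\mathrm{Spec}_{\mathcal T}(\phi)$ meets $A_i$" is decidable in $(\phi,i)$.

Fix an undecidable $U\subseteq\mathbb N$. For closed sets $E\subseteq E'$, let $\mathcal T[E,E']$ realize the family with $A_i=E'$ for $i\in U$ and $A_i=E$ otherwise. Put $\mathcal T[E]=\mathcal T[E,E]$. If $\mathcal T[E]$ is decidable and every point of $E'$ is below a point of $E$, then $\mathcal T[E,E']$ is decidable by Lemma 2.

**Lemma 3.** A decidable $\mathcal T$ is combinable with $\mathcal T[E,E']$ if and only if both of the following hold:

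1. one can decide whether a given spectrum of $\mathcal T$ meets $E$;
2. every spectrum of $\mathcal T$ that meets $E'$ also meets $E$.

**Example.** With two sorts, let $E=\{(2,\infty)\}$ and $E'=E\cup\{(1,\infty)\}$. Membership of finite pairs in the spectra of $\mathcal T[E,E']$ is decidable. Yet this theory is not combinable with the gentle theory saying that sort 1 has one element. This is why we use locatedness, and not decidability of finite tuples.

Finally, $t(e)\in\mathbb N^*\cup\{\infty\}$ denotes the halting time of the $e$th Turing machine on empty input. Test theories built from halting times go back to [2].

## 3 Counting the properties

For decidable $\mathcal T$, let $\mathcal T^\flat$ realize the family whose $(\phi,n)$th member is $\mathrm{Spec}_{\mathcal T}(\phi)$ if this set misses $N_n$, and is empty otherwise. This theory is decidable. By Lemma 2, it is located, or combinable with a given decidable theory, exactly when the corresponding problem for $\mathcal T$ can be solved on bounded formulas.

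**Definition.** We define four further sets of decidable theories.

- $\mathsf{WG}=G(\mathsf{CFS})$. Its members are called **weakly gentle**.
- $\mathsf{CBFS}$ consists of the $\mathcal T$ with $\mathcal T^\flat\in\mathsf{CFS}$.
- $\mathsf{CBS}$ consists of the $\mathcal T$ for which boundedness is decidable and $\mathcal T^\flat\in\mathsf{WG}$.
- $\mathsf{CS}=\mathsf{CFS}\cap\mathsf{CBS}$.

With one sort, the last three are the sets with the same labels in [15].

```
            𝔗
            |
          CBFS
         /    \
      CFS      CBS
         \    /   \
           CS      SI
         /    \   /
       WG     SI∩CFS
         \    /
         SI∩WG
            |
          Shiny
```
**Figure 1.** The ten closed sets. The map $G$ reflects the diagram in the horizontal line through $\mathsf{CS}$ and $\mathsf{SI}$.

**Theorem 1.** Generate$(\{\mathsf{SI},\mathsf{Shiny},\mathsf{Gen}\})$ terminates for every $\mathcal S$.

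1. If $\mathcal S$ is finite, then $\mathsf{Gen}=\mathsf{WG}$, and the output consists of the ten sets of Figure 1, all of them closed.
2. If $\mathcal S$ is infinite, the output consists of twelve sets: the ten closed sets of Figure 1, and the non-closed sets $\mathsf{Gen}$ and $\mathsf{SI}\cap\mathsf{Gen}$.

*Proof.* We use Proposition 1 and the results of Section 4, none of which depends on this theorem.

**Every listed set is generated.** By Theorem 4, applying $G$ gives $\mathfrak T$, $\mathsf{CFS}$ and then $\mathsf{WG}$. Intersecting with $\mathsf{SI}$ gives $\mathsf{SI}\cap\mathsf{Gen}$, $\mathsf{SI}\cap\mathsf{WG}$ and $\mathsf{SI}\cap\mathsf{CFS}$. Their images under $G$ are $\mathsf{CBFS}$ and $\mathsf{CBS}$. One more intersection gives $\mathsf{CS}$.

**Nothing else is generated.** Consider the three chains
$$\mathsf{Shiny}\subseteq\mathsf{SI}\subseteq\mathfrak T,\qquad \mathsf{Gen}\subseteq\mathsf{WG}\subseteq\mathsf{CBS}\subseteq\mathfrak T,\qquad \mathsf{CFS}\subseteq\mathsf{CBFS}\subseteq\mathfrak T .$$
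The sets obtained by intersecting one member of each chain form a family closed under intersection. By Proposition 1, these are exactly the listed sets. By Theorem 4, the family is closed under $G$, and the sets of Figure 1 are closed.

**The sets are distinct.** Let
$$\Theta_1=\mathcal T[\{x:x_1\ne2\}],\qquad \Theta_2=\mathcal T[\{x:x_1=1\}],\qquad \Theta_3=\mathcal T[\{\top\}].$$
The first is stably infinite and gentle, but not shiny. The second is gentle but not stably infinite. The third is stably infinite and located. It is not weakly gentle by Corollary 1, as its spectra are upward closed and $\{\top\}$ is not open.

So the sets $\mathsf{Shiny}$, $\mathsf{SI}\cap\mathsf{WG}$, $\mathsf{WG}$, $\mathsf{SI}\cap\mathsf{CFS}$ and $\mathsf{CS}$ contain $\Theta_j$ exactly for $j$ in $\emptyset$, $\{1\}$, $\{1,2\}$, $\{1,3\}$ and $\{1,2,3\}$, respectively. They are five distinct closed subsets of $\mathsf{CS}$. Their images under $G$ are five distinct supersets of $G(\mathsf{CS})=\mathsf{CS}$, which makes nine sets in all. Next, $\Theta_2$ shows that $\mathsf{CS}\not\subseteq\mathsf{SI}$, and applying $G$ shows that $\mathsf{SI}\not\subseteq\mathsf{CS}$. So $\mathsf{SI}$ is a tenth set.

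The closures of $\mathsf{Gen}$ and $\mathsf{SI}\cap\mathsf{Gen}$ are $\mathsf{WG}$ and $\mathsf{SI}\cap\mathsf{WG}$. By Theorem 5, both sets equal their closures when $\mathcal S$ is finite, and neither does when $\mathcal S$ is infinite. They differ from each other by $\Theta_2$. ∎

### 3.1 Adding smoothness

Let $\mathsf{Up}$ be the set of located theories whose spectra are upward closed. With one sort, these are the smooth theories with computable spectra of [9]. Adding this set distinguishes one sort from finitely many.

**Theorem 2.** For finite $\mathcal S$, Generate$(\{\mathsf{SI},\mathsf{Shiny},\mathsf{Gen},\mathsf{Up}\})$ terminates. It returns twelve sets if $|\mathcal S|=1$ and sixteen otherwise, all of them closed.

The proof is in Appendix B.

### 3.2 Inclusions between the properties

**Proposition 1.** We have $G(\mathsf{Gen})=\mathsf{CFS}$, and
$$\mathsf{Shiny}\subseteq\mathsf{SI}\cap\mathsf{Gen},\qquad \mathsf{Gen}\subseteq\mathsf{WG}\subseteq\mathsf{CFS},\qquad \mathsf{SI}\cup\mathsf{WG}\subseteq\mathsf{CBS},\qquad \mathsf{CFS}\cup\mathsf{CBS}\subseteq\mathsf{CBFS}.$$

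*Proof.* Gentle and located theories are combinable by their definitions. Conversely, the theory realizing all clopen sets is gentle, and every decidable theory combinable with it is located. Hence $G(\mathsf{Gen})=\mathsf{CFS}$ and $\mathsf{Gen}\subseteq\mathsf{WG}$. Applying $G$ to $\mathsf{Gen}\subseteq\mathsf{CFS}$ gives $\mathsf{WG}\subseteq\mathsf{CFS}$.

In a stably infinite theory, the bounded formulas are the unsatisfiable ones, so $\mathcal T^\flat$ realizes empty sets and is gentle. If $\mathcal T$ is weakly gentle, then so is $\mathcal T^\flat$, and combination with the located theory $\mathcal T[\{\top\}]$ decides boundedness. The remaining inclusions follow from the definitions and $\mathsf{WG}\subseteq\mathsf{CFS}$. ∎

## 4 Many-sorted combination methods

The first two methods below are classical. The others extend one-sorted methods of [9,15].

**Theorem 3.** The following pairs of sets are combinable:

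1. $\mathsf{Shiny}$ and $\mathfrak T$;
2. $\mathsf{SI}$ and $\mathsf{SI}$;
3. $\mathsf{CBS}$ and $\mathsf{SI}\cap\mathsf{CFS}$;
4. $\mathsf{CS}$ and $\mathsf{CS}$;
5. $\mathsf{CBFS}$ and $\mathsf{SI}\cap\mathsf{WG}$.

*Proof.* Take $\mathcal T_1$ from the first set and $\mathcal T_2$ from the second. Put $A=\mathrm{Spec}_{\mathcal T_1}(\phi)$ and $B=\mathrm{Spec}_{\mathcal T_2}(\psi)$. Both theories are decidable, so we may assume that $A$ and $B$ are nonempty.

(1) Write $A$ as a finite union of sets ${\uparrow}m$, and test each $\psi\wedge\delta_m$.

(2) Both spectra contain $\top$.

(3) Decide whether $\phi$ is bounded. If it is not, both spectra contain $\top$. If it is, use the combinability of $\mathcal T_1^\flat$ with $\mathcal T_2$.

(4) If neither formula is bounded, both spectra contain $\top$. Otherwise use the combinability of $\mathcal T_1^\flat$ with $\mathcal T_2$, or of $\mathcal T_2^\flat$ with $\mathcal T_1$.

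(5) Boundedness need not be decidable here, so we replace $A$ by a located substitute. If $A$ meets $B$, put $Z_{\phi,\psi}=\{\top\}$. Otherwise $\top\notin A$, so there is a largest $n$ such that $A$ meets $N_n$, and we put $Z_{\phi,\psi}=A\cap N_n$. In both cases, $Z_{\phi,\psi}$ meets $B$ if and only if $A$ does. As $\mathcal T_2$ is weakly gentle, it suffices to show that this family is located.

Given an $\ell$-cell $C$, test whether $A$ meets $N_\ell$. If so, $Z_{\phi,\psi}$ is a nonempty subset of $N_\ell$, and it meets $C$ exactly when $C=N_\ell$.

If not, $\phi$ is bounded. Since $\mathcal T_1^\flat$ is located and $\mathcal T_2$ is weakly gentle, we can decide whether $A$ meets $B$. This tells us which case of the definition applies. In the first case we test $\top\in C$. In the second we compute $n$ and test whether $A$ meets $N_n\cap C$. ∎

### 4.1 Sharpness

**Lemma 4.** Let $\mathcal T$ be weakly gentle. Suppose one can decide, given $\phi$ and a cell $C$, whether $C\subseteq\mathrm{Spec}_{\mathcal T}(\phi)$. Then $\mathcal T$ is gentle.

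*Proof.* Let $A=\mathrm{Spec}_{\mathcal T}(\phi)$ and $O=K\setminus A$. By hypothesis we can decide whether a cell meets $O$. Since $\mathcal T$ is located, we can also decide whether a cell lies inside $O$.

Given $n$, we can therefore compute a clopen set $O_n\subseteq O$ that meets every $n$-cell that $O$ meets. Indeed, $O$ is open, so we can search each such cell for a subcell contained in $O$.

Put $Z_e=O_{t(e)}$ if $t(e)$ is finite, and $Z_e=\overline O$ otherwise. This family is located. Given an $n$-cell $C$, if $t(e)\le n$ we compute $Z_e$ explicitly. If $t(e)>n$, then $Z_e$ meets $C$ exactly when $O$ does.

Suppose $A$ is not open. Then $A$ meets $\overline O$, so $A$ meets $Z_e$ if and only if $t(e)=\infty$. Weak gentleness would then decide the halting problem.

Hence every spectrum is clopen. To compute it, search for an $n$ such that each $n$-cell lies inside it or misses it. ∎

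**Corollary 1.** A weakly gentle theory with upward closed spectra is shiny.

*Proof.* A cell lies inside an upward closed set exactly when its least point does. The singletons of basic points form a located family, so this is decidable. Apply Lemma 4. ∎

**Theorem 4.** For every $\mathcal S$, the map $G$ fixes $\mathsf{SI}$ and $\mathsf{CS}$, and exchanges the two members of each pair
$$(\mathsf{Shiny},\mathfrak T),\qquad(\mathsf{WG},\mathsf{CFS}),\qquad(\mathsf{SI}\cap\mathsf{WG},\mathsf{CBFS}),\qquad(\mathsf{SI}\cap\mathsf{CFS},\mathsf{CBS}).$$
Moreover, $G(\mathsf{Gen})=\mathsf{CFS}$ and $G(\mathsf{SI}\cap\mathsf{Gen})=\mathsf{CBFS}$.

*Proof.* By Proposition 1, $\mathsf{CFS}=G(\mathsf{Gen})$ is closed, which settles the pair $(\mathsf{WG},\mathsf{CFS})$. Given Theorem 3, it remains to prove the following inclusions.

**$G(\mathsf{SI})\subseteq\mathsf{SI}$.** The theory $\mathcal T[\{\top\},K]$ is decidable and stably infinite. By Lemma 3, if a decidable theory is combinable with it, then each of its nonempty spectra contains $\top$.

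**$G(\mathfrak T)\subseteq\mathsf{Shiny}$.** Let $\mathcal T\in G(\mathfrak T)\subseteq\mathsf{WG}$. Suppose a spectrum $A$ of $\mathcal T$ contains $x$ but omits some $y\ge x$. Choose a cell $C\ni y$ disjoint from $A$. Then $\mathcal T[C,C\cup\{x\}]$ is decidable, and by Lemma 3 it is not combinable with $\mathcal T$. This is a contradiction. So all spectra are upward closed, and Corollary 1 applies.

**$G(\mathsf{SI}\cap\mathsf{Gen})\subseteq\mathsf{CBFS}$.** The theory realizing the sets $C\cup N_n$, for clopen $C$ and $n\ge1$, is stably infinite and gentle. A spectrum that misses $N_n$ meets $C\cup N_n$ exactly when it meets $C$. (This extends the new test theory of [15].) It follows that $G(\mathsf{SI}\cap\mathsf{WG})\subseteq\mathsf{CBFS}$ too.

**$G(\mathsf{SI}\cap\mathsf{CFS})\subseteq\mathsf{CBS}$.** Let $\mathcal T$ belong to the left side. Combination with $\mathcal T[\{\top\}]$ decides boundedness. For any located $\mathcal T'$, the theory realizing the sets $\mathrm{Spec}_{\mathcal T'}(\psi)\cup\{\top\}$ is stably infinite and located. The spectrum of a bounded formula meets such a set exactly when it meets $\mathrm{Spec}_{\mathcal T'}(\psi)$. So $\mathcal T^\flat$ is combinable with $\mathcal T'$.

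**The remaining three.** By Proposition 1 and the cases already settled:

- $\mathsf{CBFS}$ contains $\mathsf{SI}$ and $\mathsf{CFS}$, so $G(\mathsf{CBFS})\subseteq\mathsf{SI}\cap\mathsf{WG}$.
- $\mathsf{CBS}$ contains $\mathsf{SI}$ and $\mathsf{WG}$, so $G(\mathsf{CBS})\subseteq\mathsf{SI}\cap\mathsf{CFS}$.
- $\mathsf{CS}$ contains $\mathsf{WG}$ and $\mathsf{SI}\cap\mathsf{CFS}$, so $G(\mathsf{CS})\subseteq\mathsf{CFS}\cap\mathsf{CBS}=\mathsf{CS}$. ∎

### 4.2 When gentleness is sharp

**Theorem 5.** If $\mathcal S$ is finite, then $\mathsf{WG}=\mathsf{Gen}$. If $\mathcal S$ is infinite, some theory in $\mathsf{SI}\cap\mathsf{WG}$ is not gentle.

*Proof.* **Finitely many sorts.** Let $\mathcal T$ be weakly gentle. A *box* is a product of finite singletons $\{a\}$ and intervals $[a,\infty]$ with $a$ finite. Its *dimension* is the number of intervals. Boxes are clopen, and every cell is a box.

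By Lemma 4, it suffices to decide whether a box lies inside $A=\mathrm{Spec}_{\mathcal T}(\phi)$. We build one algorithm for each dimension $d\le|\mathcal S|$, by induction. The induction step adapts the test theory of [9] that points at a missing cardinality. For $d=0$, use the fact that $\mathcal T$ is located.

Let $B$ have dimension $d\ge1$ and greatest point $b$. For $\ell\ge0$, obtain $B_\ell$ from $B$ by replacing each interval $[a,\infty]$ with $[a+\ell,\infty]$. The *shell* $B_\ell\setminus B_{\ell+1}$ is a finite union of boxes of dimension $d-1$, so we can decide whether it lies inside $A$. The shells cover $B\setminus\{b\}$, and $b$ is in the closure of their union.

Define a point $z(\phi,B)$ as follows. If all shells lie inside $A$, let it be $b$. Otherwise take the first shell that does not, and let it be the first basic point of that shell outside $A$, in a fixed enumeration. Such a point exists because basic points are dense and $A$ is closed. It can be found because $\mathcal T$ is located. Since $A$ is closed,
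$$B\subseteq A\iff z(\phi,B)\in A .$$

The singletons $\{z(\phi,B)\}$ form a located family. To find the $n$-cell of $z(\phi,B)$, test the shells with $\ell<n$. If one fails, we compute the point itself. If none fails, the point lies in $B_n$, which is contained in a single $n$-cell. Weak gentleness now decides whether $z(\phi,B)\in A$, which completes the induction.

**Infinitely many sorts.** We use the diagonalization behind Kleene's tree [7]. Let $M_1,M_2,\dots$ be the Turing machines. For $s\ge1$, let $C_s$ be the set of $x\in K$ such that:

- $x_1=1$; and
- for every $e\le s$, if $M_e(e)$ halts within $s$ steps with value $v$, then $\min(x_{e+1},2)\ne v$.

This set is clopen, computable from $s$, and omits $\top$. It is nonempty, because the constraints concern different coordinates and each can be met.

Put $B_i=K\setminus C_{t(i)}$ if $t(i)$ is finite, and $B_i=K$ otherwise. Let $\mathcal T^*$ realize this family. Every $B_i$ contains $\top$, so $\mathcal T^*$ is decidable and stably infinite. It is not gentle, since $B_i=K$ if and only if $t(i)=\infty$.

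Let $\mathcal T$ be located, and let $A=\mathrm{Spec}_{\mathcal T}(\phi)$ be nonempty. Define $f(1),f(2),\dots$ in turn, taking $f(j)\in\{1,2\}$ least such that some $x\in A$ satisfies $\min(x_{\ell+1},2)=f(\ell)$ for all $\ell\le j$. The function $f$ is total and computable, and from $\phi$ we can compute an $e$ such that $M_e$ computes $f$. By compactness, some $a\in A$ satisfies $\min(a_{j+1},2)=f(j)$ for all $j$.

Compute an $s_0\ge e$ such that $M_e(e)$ halts within $s_0$ steps. Then $a\notin C_s$ for all $s\ge s_0$. So if $t(i)\ge s_0$, then $A$ meets $B_i$. If $t(i)<s_0$, then $B_i$ is an explicit clopen set, and we can test whether $A$ meets it. By Lemma 2, $\mathcal T^*$ is combinable with $\mathcal T$. ∎

## 5 Properties that never close up

Many-sorted properties are often stated with respect to some of the sorts. A decidable theory has a property **with respect to sort $\sigma$** if it has the one-sorted property when all other sorts are regarded as private. This amounts to projecting every spectrum onto coordinate $\sigma$.

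Assume $|\mathcal S|\ge2$. Let $X_1$ be the set of theories that are shiny with respect to sort 1 and gentle with respect to sort 2. Define $X_2$ by exchanging the two sorts.

**Theorem 6.** If $\mathsf{Gen}\subseteq Y\subseteq\mathsf{CFS}$, then Generate$(\{Y,X_1,X_2\})$ does not terminate. In particular, Generate does not terminate on the three classical properties together with their versions for sorts 1 and 2.

*Proof.* Write $X_n$ for $X_1$ or $X_2$ according as $n$ is odd or even. Put
$$Y_1=Y\cap X_1,\qquad Y_{n+1}=Y\cap G\bigl(G(X_{n+1})\cap G(Y_n)\bigr).$$
These sets are all generated, and $Y_n\subseteq Y_{n+1}$. We show that each inclusion is strict.

Only the first two coordinates matter. We describe a subset of $K$ by a set of pairs, leaving the other coordinates free. Let $o=(1,1)$ and $p_j=(2j,2j)$ for $j\ge1$. For odd $j$, put
$$R_j=\{2j+1\}\times[2j+1,\infty],\qquad D_j=\{(2j,2j+1)\}\cup\bigl(\{2j+2\}\times[2j,\infty]\bigr).$$
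For even $j\ge2$, use the same formulas with the coordinates exchanged. Put $D_0=\{o\}\cup([2,\infty]\times\{2\})$. Define the clopen sets
$$A_n=\{(1,2),(2,1)\}\cup\bigcup_{j=1}^n\bigl(\{p_j\}\cup R_j\bigr),\qquad B_n=\Bigl(\bigcup_{j=0}^nD_j\Bigr)\setminus\{p_1,\dots,p_n\}.$$

```
7 | . . a b . . .
6 | . . a b b b b
5 | . . a b a a a
4 | . . a a b . .
3 | . b a b . . .
2 | a a b b b b b
1 | b a . . . . .
  +--------------
    1 2 3 4 5 6 7
```
**Figure 2.** The sets $A_2$ and $B_2$. The top row and the last column repeat up to $\infty$.

The sets $A_n$ and $B_n$ are disjoint. No $D_j$ contains $(1,2)$ or $(2,1)$, and $D_0$ misses every $R_\ell$. For odd $j$, the first coordinates in $D_j$ are even, so $D_j$ misses every $R_\ell$ with $\ell$ odd. For even $\ell$, the ray $R_\ell$ has no point above the diagonal, so it omits $(2j,2j+1)$. It could meet the ray of $D_j$ only if $2j\le2\ell+1\le2j+2$, which forces $\ell=j$, contrary to parity. Even $j$ is symmetric.

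Let $\mathcal H_n=\mathcal T[A_n,A_n\cup\{o\}]$. It is decidable, because $o\le(1,2)$. Since $B_n$ contains $o$ and misses $A_n$, Lemma 3 shows that $\mathcal T[B_n]$ is not combinable with $\mathcal H_n$. The next two claims therefore give $\mathcal T[B_n]\in Y_{n+1}\setminus Y_n$ for all $n\ge1$.

**Claim 1.** $\mathcal T[B_n]\in Y_{n+1}$ for all $n\ge0$.

Each $\mathcal T[B_n]$ is gentle, so it lies in $Y$. For $n=0$, the first projection of each $D_0\cap{\uparrow}m$ is upward closed. Hence $\mathcal T[B_0]\in X_1$.

Let $n\ge1$ be odd; the even case is symmetric. We first check that $\mathcal T[D_n,D_n\cup\{p_n\}]\in X_2=X_{n+1}$. If $p_n\ge m$, then the points $(2n,2n+1)$ and $(2n+2,2n)$ of $D_n$ are also at least $m$. So adding $p_n$ changes neither projection of $D_n\cap{\uparrow}m$, and both projections are computable clopen sets. The second projection is empty or equals $[\max(2n,m_2),\infty]$, so it is upward closed.

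Now let $\mathcal T\in G(X_{n+1})\cap G(Y_n)$. By Lemma 3, we can decide whether a spectrum of $\mathcal T$ meets $D_n$, and every spectrum that meets $\{p_n\}$ meets $D_n$. By induction, we can decide whether it meets $B_{n-1}$. Since
$$B_n=(B_{n-1}\setminus\{p_n\})\cup D_n,$$
a spectrum meets $B_n$ exactly when it meets $B_{n-1}\cup D_n$. This is decidable, so $\mathcal T$ is combinable with $\mathcal T[B_n]$. Claim 1 follows.

**Claim 2.** $\mathcal H_n\in G(Y_n)$ for all $n\ge1$.

We first show that $\mathcal H_n\in G(X_n)$. Let $n$ be odd; the even case follows by exchanging the coordinates in the argument. Take $\mathcal T\in X_1$ and a spectrum $A$ of $\mathcal T$, viewed through its first two coordinates. We use two facts.

- We can decide whether $A$ meets a ray $\{c\}\times[d,\infty]$ or $[d,\infty]\times\{c\}$, for finite $c,d$. To do so, conjoin a suitable $\delta_m$ and use gentleness with respect to the appropriate sort.
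- If $(x,y)\in A$, with $x$ finite, and $d\le y$ is finite, then $(x+1,y')\in A$ for some $y'\ge d$. This holds because the first projection of $A\cap{\uparrow}(1,d)$ is upward closed.

Consider the following finite union of vertical rays:
$$L=\{(x,y):x\le2\}\cup\{(x,y):3\le x\le2n+1,\ y\ge x\}.$$
Suppose $A$ meets $L$, and choose $(x,y)\in A\cap L$ with $x$ largest. If $x=2n+1$, then $(x,y)\in R_n$. Otherwise the second fact and the choice of $x$ rule out both $x=1$ and $y\ge x+1$. So $(x,y)$ is $(2,1)$, or a diagonal point with $2\le x\le2n$. In every case $(x,y)\in A_n$.

Now $A_n\cup\{o\}\subseteq L\cup R_1\cup\dots\cup R_n$, and we have shown that if $A$ meets this union of rays then it meets $A_n$. So both conditions of Lemma 3 hold, and $\mathcal H_n\in G(X_n)$.

In particular, $\mathcal H_1\in G(Y_1)$. Suppose $\mathcal H_n\in G(Y_n)$, and let $\mathcal T\in Y_n$. Every spectrum of $\mathcal T$ that meets $\{o\}$ meets $A_n$, and hence $A_{n+1}$. Since $\mathcal T$ is located, we can decide whether a spectrum meets $A_{n+1}$. By Lemma 3, $\mathcal H_{n+1}\in G(Y_n)\cap G(X_{n+1})$. By the definition of $Y_{n+1}$, this gives $\mathcal H_{n+1}\in G(Y_{n+1})$. ∎

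**Corollary 2.** If $|\mathcal S|\ge2$, three closed sets generate an infinite sublattice of the lattice of closed sets. In particular, that lattice is not modular.

*Proof.* Let $Z$ be a closed one-sorted property. Given a theory whose only shared sort is $\sigma$, extend it to $\mathcal S$ by adding the other sorts with no symbols or axioms. The theories having $Z$ with respect to $\sigma$ are exactly the decidable theories combinable with all such extensions of members of the one-sorted $G(Z)$. So they form a closed set. Hence $X_1$ and $X_2$ are closed.

Take $Y=\mathsf{WG}$ in Theorem 6. Then $Y_{n+1}$ is the meet of $Y$ with the join of $X_{n+1}$ and $Y_n$, so all $Y_n$ lie in the sublattice generated by $Y,X_1,X_2$. By Dedekind's theorem, a modular lattice with three generators has at most 28 elements [1]. ∎

## 6 Conclusion

The ten closed sets of [15] persist for every countable set of shared sorts. With infinitely many sorts, gentleness is no longer one of them, and it must be weakened to give a sharp combination theorem. Once shininess and gentleness may refer to individual sorts, two sorts already give infinitely many sharp combination theorems.

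We leave two questions open. For infinite $\mathcal S$, we have no description of weak gentleness that avoids $G$. We also have not described the whole infinite lattice of Section 5.

## References

1. G. Birkhoff. *Lattice Theory*, 3rd edition. AMS, 1967.
2. M. P. Bonacina, S. Ghilardi, E. Nicolini, S. Ranise, D. Zucchelli. Decidability and undecidability results for Nelson–Oppen and rewrite-based decision procedures. IJCAR 2006.
3. R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Informatica* 21, 1985.
4. F. Casal, J. Rasga. Many-sorted equivalence of shiny and strongly polite theories. *J. Automated Reasoning* 60, 2018.
5. P. Chocron, P. Fontaine, C. Ringeissen. A gentle non-disjoint combination of satisfiability procedures. IJCAR 2014.
6. P. Fontaine. Combinations of theories for decidable fragments of first-order logic. FroCoS 2009.
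7. S. C. Kleene. Recursive functions and intuitionistic mathematics. *Proc. ICM 1950*.
8. G. Nelson, D. C. Oppen. Simplification by cooperating decision procedures. *ACM TOPLAS* 1, 1979.
9. B. Przybocki, G. V. Toledo, Y. Zohar. Characterizing sets of theories that can be disjointly combined. POPL 2026. arXiv:2511.17374.
10. B. Przybocki, G. Toledo, Y. Zohar, C. Barrett. The nonexistence of unicorns and many-sorted Löwenheim–Skolem theorems. arXiv:2406.18912, 2024.
11. S. Ranise, C. Ringeissen, C. G. Zarba. Combining data structures with nonstably infinite theories using many-sorted logic. FroCoS 2005.
12. C. Tinelli, C. G. Zarba. Combining decision procedures for theories in sorted logics. Report 04-01, University of Iowa, 2004.
13. C. Tinelli, C. G. Zarba. Combining nonstably infinite theories. *J. Automated Reasoning* 34, 2005.
14. G. V. Toledo, B. Przybocki, Y. Zohar. Being polite is not enough (and other limits of theory combination). CADE 2025.
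15. G. V. Toledo, B. Przybocki, Y. Zohar. Bringing closure to theory combination properties. arXiv:2605.30762, 2026.
16. G. V. Toledo, Y. Zohar. Two generalizations of shininess. arXiv:2610.04228, 2026.

## A Proofs of Lemmas 1–3

*Proof of Lemma 1.* Let $\delta$ be an arrangement of the variables common to $\phi$ and $\psi$, that is, a complete specification of the equalities among them. We claim that $\phi\wedge\psi\wedge\delta$ is satisfiable in the combination exactly when the spectra of $\phi\wedge\delta$ and $\psi\wedge\delta$ meet.

One direction follows by taking reducts. For the other, the downward Löwenheim–Skolem theorem gives countable models of the two formulas with the same size. Identify their shared domains along bijections that respect the common variables. The result is a model of the combination.

Renaming variables apart now gives the "only if" direction of the lemma. For "if", purification and disjunctive normal form reduce any formula of the combination to finitely many conjunctions $\phi\wedge\psi\wedge\delta$. ∎

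*Proof of Lemma 2.* Since $A_i$ is closed, it is the complement of the union of the cells that miss it. Hence $\mathrm{Spec}(P_i)=A_i$.

Every formula is effectively equivalent to a disjunction of conjunctions, each consisting of an arrangement of its variables and some literals in the $P_i$. Discard the conjunctions with complementary literals or with two different positive $P$-literals. In each remaining one, let $m_\sigma$ be the number of classes of sort $\sigma$ in the arrangement, or $1$ if there are none. Its spectrum is $A_i\cap{\uparrow}m$ if $P_i$ occurs positively, and ${\uparrow}m$ if no predicate does.

Item 1 follows. Item 2 follows from Lemma 1, because $\mathrm{Spec}_{\mathcal T}(\phi)$ meets $A_i\cap{\uparrow}m$ exactly when $\mathrm{Spec}_{\mathcal T}(\phi\wedge\delta_m)$ meets $A_i$. ∎

*Proof of Lemma 3.* The two conditions suffice by Lemma 2. Conversely, assume combinability. Fixing any $i\notin U$ gives the first condition. If a spectrum met $E'$ but not $E$, it would meet $A_i$ exactly for $i\in U$, and $U$ would be decidable. ∎

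## B Proof of Theorem 2

Here $\mathcal S$ is finite, so $\mathsf{WG}=\mathsf{Gen}$. Every point of a closed set lies below a maximal point of that set, as one sees by maximizing the coordinates in turn. There are finitely many maximal points, by Dickson's lemma.

Let $\mathsf{Max}$ be the set of theories for which the maximal points of each spectrum can be computed. Then $\mathsf{CBS}\subseteq\mathsf{Max}$: for a theory in $\mathsf{CBS}$, we can either tell that a spectrum contains $\top$ or compute it as a clopen set. Write ${\downarrow}F$ for the downward closure of $F$, which is clopen when $F$ is finite.

**Step 1: $G$ exchanges $\mathsf{Up}$ and $\mathsf{Max}$.** This extends the one-sorted theorem of [9] on smooth and infinitely decidable theories.

A spectrum $A$ meets an upward closed set $B$ exactly when some maximal point $x$ of $A$ lies in $B$. Moreover, $x\in B$ exactly when $B$ meets the clopen set ${\downarrow}\{x\}$. So $\mathsf{Up}$ and $\mathsf{Max}$ are combinable.

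Let $\mathcal T\in G(\mathsf{Max})$. It is located, since $\mathsf{Gen}\subseteq\mathsf{Max}$. The theories $\mathcal T[C,C\cup\{x\}]$ from the proof of Theorem 4 lie in $\mathsf{Max}$, so the spectra of $\mathcal T$ are upward closed. Hence $\mathcal T\in\mathsf{Up}$.

Let $\mathcal T\in G(\mathsf{Up})$, and let $A$ be one of its spectra. We argue as in the lemma of Valk and Jantzen [3]. The theory realizing $({\uparrow}x)_{x\in K}$ lies in $\mathsf{Up}$, so membership in ${\downarrow}A$ is decidable. For finite $F$, the complement of ${\downarrow}F$ is a finite union of sets ${\uparrow}m$ with $m$ basic, so $A\subseteq{\downarrow}F$ is decidable as well. Search for a finite $F\subseteq{\downarrow}A$ with $A\subseteq{\downarrow}F$. One exists, and its maximal points are those of $A$. Hence $\mathcal T\in\mathsf{Max}$.

**Step 2: two more pairs.** The sets $\mathsf{Max}\cap\mathsf{CFS}$ and $\mathsf{Max}\cap\mathsf{CBFS}$ are closed. Put $\mathsf Q=G(\mathsf{Max}\cap\mathsf{CFS})$. Since $\mathsf{CS}\subseteq\mathsf{Max}\cap\mathsf{CFS}$, we have
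$$\mathsf{Gen}\cup\mathsf{Up}\subseteq\mathsf Q\subseteq\mathsf{CS}.$$

We claim that $G(\mathsf{Max}\cap\mathsf{CBFS})=\mathsf{SI}\cap\mathsf Q$. The left side lies in the right, because $\mathsf{Max}\cap\mathsf{CBFS}$ contains $\mathsf{SI}$ and $\mathsf{Max}\cap\mathsf{CFS}$. Conversely, if $\mathcal T\in\mathsf{Max}\cap\mathsf{CBFS}$, then boundedness is decidable and $\mathcal T^\flat\in\mathsf{Max}\cap\mathsf{CFS}$. The proof of Theorem 3(3) then combines $\mathcal T$ with every member of $\mathsf{SI}\cap\mathsf Q$.

**Step 3: closure.** Intersect one member of each of the chains
$$\mathsf{Up}\subseteq\mathsf{SI}\subseteq\mathfrak T,\qquad\mathsf{Gen}\subseteq\mathsf Q\subseteq\mathsf{CBS}\subseteq\mathsf{Max}\subseteq\mathfrak T,\qquad\mathsf{CFS}\subseteq\mathsf{CBFS}\subseteq\mathfrak T .$$
Since $\mathsf{Up}\cap\mathsf{Gen}=\mathsf{Shiny}$, the results are the ten sets of Figure 1 together with
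$$\mathsf{Up},\quad\mathsf{Max},\quad\mathsf Q,\quad\mathsf{Max}\cap\mathsf{CFS},\quad\mathsf{SI}\cap\mathsf Q,\quad\mathsf{Max}\cap\mathsf{CBFS}.$$
All of these are generated and closed. The family is closed under intersection, and under $G$ by Theorem 4 and Steps 1 and 2.

**Step 4: counting.** Suppose $|\mathcal S|\ge2$, and let
$$\Theta_4=\mathcal T[\{\top,(1,\infty,\dots,\infty)\}]\in\mathsf{SI}\cap\mathsf{CFS}.$$
The sets
$$Z_e=\{(2,\infty,\dots,\infty),\ (1,t(e),\infty,\dots,\infty)\}$$
are realized by a theory in $\mathsf{Max}\cap\mathsf{CFS}$. The set $Z_e$ meets $\{\top,(1,\infty,\dots,\infty)\}$ exactly when $t(e)=\infty$. Hence $\Theta_4\notin\mathsf Q$.

The following eight subsets of $\mathsf{CS}$ are therefore distinct. The second row lists the $j$ for which the set contains $\Theta_j$.

| $\mathsf{Shiny}$ | $\mathsf{SI}\cap\mathsf{Gen}$ | $\mathsf{Gen}$ | $\mathsf{Up}$ | $\mathsf{SI}\cap\mathsf Q$ | $\mathsf Q$ | $\mathsf{SI}\cap\mathsf{CFS}$ | $\mathsf{CS}$ |
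|---|---|---|---|---|---|---|---|
| none | 1 | 1, 2 | 3 | 1, 3 | 1, 2, 3 | 1, 3, 4 | 1, 2, 3, 4 |

Their images under $G$ add seven proper supersets of $\mathsf{CS}$. Together with $\mathsf{SI}$, which is incomparable with $\mathsf{CS}$, this gives sixteen sets.

If $|\mathcal S|=1$, a bounded spectrum is a finite set with a computable bound, so $\mathsf{Max}\cap\mathsf{CBFS}=\mathsf{CBS}$. Then $\mathsf{Max}\cap\mathsf{CFS}=\mathsf{CS}$ and $\mathsf Q=\mathsf{CS}$. The eight sets reduce to six, which $\Theta_1,\Theta_2,\Theta_3$ distinguish. The total is $6+5+1=12$. ∎
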